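# Catalytic majorization relations in a beam splitter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the entangled state produced by $k$ photons at a beam splitter can be converted, by local operations and a catalyst, into the state produced at another transmittance. For every sufficiently large $k$, the conversion is possible if and only if the first beam splitter is at least as balanced as the second and generates at least as much min-entropy. The infinite family of Rényi conditions for catalysis thus reduces to two explicit inequalities. This proves a conjecture of Gagatsos, Oreshkov, and Cerf for all but finitely many photon numbers. It follows that for large odd $k$ the balanced output can be converted into the output at any other transmittance. For large even $k$, the balanced beam splitter maximizes the Rényi entropy of entanglement only up to an order asymptotic to $\pi^2k/(2\ln k)$.

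## I. Introduction

A beam splitter with coupling angle $\theta$ reflects each photon with probability $p=\sin^2\theta$. If one port receives the Fock state $|k\rangle$ and the other the vacuum, the output is

$$
|\Psi(p)\rangle=\sum_{n=0}^k\sqrt{P_n(p)}\,|k-n,n\rangle,\qquad P_n(p)=\binom kn p^n(1-p)^{k-n}. \tag{1}
$$

Exchanging $p$ and $1-p$ only swaps the modes, so we take $0<p\le 1/2$. One might expect the entanglement to grow steadily with $p$, but this depends on how it is measured.

Gagatsos, Oreshkov, and Cerf [1] studied these states through majorization. They proved that raising $p$ increases every entanglement monotone as long as $p\le 1/(k+1)$, and that incomparable states appear beyond this point. They also found incomparable pairs that become comparable with a catalyst. On numerical grounds, they conjectured that the min-entropy alone decides whether a catalyst exists.

Later work extended the photon-number relations of Ref. [1] to Gaussian channels [2], and settled the dependence on $p$ for Rényi entropies of low order. For the distribution (1), concavity in $p$ is known at order one [3,4], below order one [5], and at order two [6]. Lupu-Gladstein *et al.* [7] proved that the balanced beam splitter is optimal at orders one and two for every input state. They also exhibited Fock inputs for which it is not optimal at high orders. Catalysis requires control of all orders at once, including those at which the entropy oscillates with $p$. To our knowledge, the conjecture of Ref. [1] has remained open.

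In this paper, we prove it for all $k\ge k_0$, where $k_0$ is an absolute constant. This classifies the catalytic conversions among the states (1) over the whole range of transmittances. We do not compute $k_0$, and the smaller photon numbers are not settled here.

Section II recalls the theory of catalysis. In Section III, we state the criterion and reduce it to three local relations, one of which we prove at once. The other two are proven in Section IV. Section V gives three consequences, and Section VI concludes.

## II. Theory of catalytic majorization

For probability vectors, $\mathbf a\prec\mathbf a'$ means that, for every $j$, the $j$ largest entries of $\mathbf a$ sum to no more than those of $\mathbf a'$.

*Theorem 1* [8]: A pure bipartite state with Schmidt probabilities $\mathbf a$ can be converted deterministically into one with Schmidt probabilities $\mathbf a'$ by local operations and classical communication (LOCC) iff $\mathbf a\prec\mathbf a'$.

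A catalyst is an auxiliary entangled state that is returned intact [9]. A catalytic conversion therefore exists iff $\mathbf a\otimes\mathbf c\prec\mathbf a'\otimes\mathbf c$ for some finite probability vector $\mathbf c$. We then write $\mathbf a\prec_T\mathbf a'$. Turgut and Klimesh characterized this relation.

*Theorem 2* [10,11]: Let $\mathbf a,\mathbf a'$ have the same dimension and positive entries, and not be permutations of each other. Then $\mathbf a\prec_T\mathbf a'$ iff all of the following hold:

- $\sum a_i^\alpha<\sum a_i'^{\,\alpha}$ for $\alpha>1$ and for $\alpha<0$;
- $\sum a_i^\alpha>\sum a_i'^{\,\alpha}$ for $0<\alpha<1$;
- $\sum a_i\ln a_i<\sum a_i'\ln a_i'$ and $\sum\ln a_i>\sum\ln a_i'$.

For the states (1), we write

$$
Z_\alpha(p)=\sum_nP_n(p)^\alpha,\qquad \ell(p)=\max_nP_n(p).
$$

The Rényi entropy is $S_\alpha=\ln Z_\alpha/(1-\alpha)$, the Shannon entropy is $S_1$, and the min-entropy is $S_\infty=-\ln\ell$. We will use two known concavity results.

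*Theorem 3:* On $0<p<1$, the entropy $S_1(p)$ is concave [3,4], and $Z_\alpha(p)$ is strictly concave for each $0<\alpha<1$ [5, Theorem 1.1].

## III. Catalysis with respect to transmittance

### A. The min-entropy criterion

Our main result is the following.

*Theorem 4:* There is an absolute constant $k_0$ such that, for all $k\ge k_0$ and $p,q\in(0,1/2]$,

$$
\Psi(q)\prec_T\Psi(p)\quad\Longleftrightarrow\quad q\ge p\ \text{ and }\ S_\infty(q)\ge S_\infty(p). \tag{2}
$$

Necessity is immediate. Take the catalyst with positive entries and compare the smallest entries of the two tensor products. This gives $q^k\ge p^k$. Comparing the largest entries gives $\ell(q)\le\ell(p)$.

For sufficiency, let $p<q$. All functions in Theorem 2 are symmetric about $1/2$, and the conditions with $\alpha\le1$ hold automatically:

- For $\alpha<0$, each $P_n^\alpha$ is strictly log-convex in $p$, so $Z_\alpha$ strictly decreases on $(0,1/2]$.
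- The sum $\sum\ln P_n$ is a constant plus a positive multiple of $\ln[p(1-p)]$.
- For $0<\alpha\le1$, Theorem 3 applies. The increase of $S_1$ is strict because $S_1$ is analytic and not constant.

It remains to prove that

$$
p<q,\quad \ell(q)\le\ell(p)\quad\Longrightarrow\quad Z_\alpha(q)<Z_\alpha(p)\qquad(\alpha>1). \tag{3}
$$

From now on $\alpha>1$, and

$$
N=k+1,\qquad x=\ln\frac p{1-p},\qquad b=1-2p,\qquad \sigma^2=Np(1-p).
$$

We have $\partial_x\ln P_n=n-kp$ and $P_n/P_{n-1}=e^{x-x_n}$, where $x_n=\ln[n/(N-n)]$. Let $\langle n\rangle$ and $\mathrm{Var}$ be the mean and variance of the distribution $P_n^\alpha/Z_\alpha$. Then

$$
f:=-\frac1\alpha\partial_x\ln Z_\alpha=kp-\langle n\rangle,\qquad \partial_xf=kp(1-p)-\alpha\,\mathrm{Var}. \tag{4}
$$

### B. Reduction to local relations

The largest probability is $P_m$ when $m/N\le p\le(m+1)/N$. Hence $\ell$ strictly increases on each *rising region* $[m/N,m/k]$ and strictly decreases on each *falling region* $[m/k,(m+1)/N]$. We call the points $m/k$ *peaks* and the points $M/N$ *crossings*. The point $1/2$ is a peak for even $k$ and a crossing for odd $k$.

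The peak heights $h_{k,m}=P_m(m/k)$ strictly decrease with $m$ for $m\le k/2$. Indeed,

$$
\frac{h_{k,m+1}}{h_{k,m}}=\frac{\phi(m)}{\phi(k-m-1)},
$$

where $\phi(j)=(1+1/j)^j$, with $\phi(0)=1$, is increasing. The crossing heights equal $h_{N,M}$, so they also strictly decrease for $M\le N/2$.

We claim that (3) follows from three relations on $(0,1/2]$.

**(F)** $Z_\alpha$ strictly decreases on each falling region.

**(P)** $Z_\alpha(p)>Z_\alpha(q)$ if $p<q$ lie in the two regions adjacent to a peak and $\ell(p)=\ell(q)$.

**(C)** The same holds for the two regions adjacent to a crossing.

Consider first two successive solutions $p<q$ of $\ell=\lambda$. If $\ell>\lambda$ between them, they are adjacent to a common peak, because the crossing heights decrease. If $\ell<\lambda$ between them, they are adjacent to a common crossing, because the peak heights decrease. Thus (P) and (C) give (3) whenever $\ell(p)=\ell(q)$.

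In general, let $p'$ be the first point of $[p,q]$ with $\ell(p')=\ell(q)$. The equal-level case covers the step from $p'$ to $q$. Split $[p,p']$ into the finitely many intervals on which the running minimum of $\ell$ is either strictly decreasing or constant. The former lie in falling regions, where (F) applies. The latter have equal values of $\ell$ at their endpoints. This proves the claim.

### C. Comparison across a peak

Relation (P) holds for every $k$. Let the peak be $m/k$, with $1\le m<k/2$, and let $\ell=P_m(p)=P_m(q)$. Put

$$
h=x(q)-x(p)>0,\qquad U_j=P_{m-j}(p)/\ell,\qquad V_j=P_{m+j}(q)/\ell .
$$

Both sequences are nonincreasing for $j\ge0$. Since $P_{m-j}(q)/\ell=U_je^{-jh}$ and $P_{m+j}(p)/\ell=V_je^{-jh}$, we have

$$
\frac{Z_\alpha(p)-Z_\alpha(q)}{\ell^\alpha}=\sum_{j=1}^{k-m}T_j(\alpha),\qquad T_j(\alpha)=(1-e^{-\alpha jh})(U_j^\alpha-V_j^\alpha).
$$

Normalization gives $\sum_jT_j(1)=0$. For $1\le j\le m$, the increment of $\ln(U_j/V_j)$ from $j-1$ to $j$ is

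$$
\ln\frac{(m+\frac12)^2-(j-\frac12)^2}{(k-m+\frac12)^2-(j-\frac12)^2}-x(p)-x(q),
$$

which decreases with $j$. For $m<j\le k-m$, we have $U_j=0<V_j$. So there is an index $1\le J<k-m$ such that $T_j(1)\ge0$ for $j\le J$ and $T_j(1)\le0$ for $j>J$. Moreover, $T_{k-m}(1)<0$.

Now $T_j(\alpha)=R_jT_j(1)$, where

$$
R_j=\frac{1-e^{-\alpha jh}}{1-e^{-jh}}\cdot\frac{U_j^\alpha-V_j^\alpha}{U_j-V_j}.
$$

Both factors are positive divided differences of the strictly convex function $y^\alpha$. The first strictly decreases with $j$, and the second does not increase. Therefore

$$
\sum_jT_j(\alpha)=\sum_j(R_j-R_J)\,T_j(1)>0,
$$

which proves (P).

## IV. Rényi entropies around a crossing

Fix a crossing $M/N\le1/2$, and put $M'=N-M$ and $\sigma_M^2=MM'/N$. Note that $M/2\le\sigma_M^2\le M$. Its *cell* is the interval $[(M-1)/k,\min(M/k,1/2)]$. We must prove (F) and (C) in every cell. For $M=1$, relation (F) follows from the majorization proven in Ref. [1] for $p\le1/N$, since $Z_\alpha$ is strictly Schur-convex.

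We choose a large absolute constant $K$, then $\sigma_0$, and finally $k_0$. There are three cases:

- **A.** $\alpha\ge K\sigma_M^2$.
- **B.** $\alpha<K\sigma_M^2$ and $\sigma_M\ge\sigma_0$.
- **C.** $\alpha<K\sigma_M^2$ and $\sigma_M<\sigma_0$.

### A. Large orders

In this subsection, $\sigma$ and $b$ take their values at the crossing, $\kappa=\alpha/\sigma^2\ge K$, and $C$ denotes absolute constants. At the crossing, the ratios $P_{M+j}/\ell$ and $P_{M-1-j}/\ell$ are

$$
A_j=\prod_{i=1}^j\frac{1-i/M'}{1+i/M},\qquad B_j=\prod_{i=1}^j\frac{1-i/M}{1+i/M'}.
$$

Put $\Delta=-\ln A_1$. Since $\sigma^{-2}=1/M+1/M'$, we have

$$
\frac1{2\sigma^2}\le\Delta\le\frac2{\sigma^2},\qquad 0\le B_j\le A_j\le e^{-j\Delta}. \tag{5}
$$

**Relation (C).** Here $M\le M'-1$. Write $x(p)=x_M-s$ and $x(q)=x_M+t$, so that $0<t\le t_*:=\ln[M'/(M'-1)]$. Regard $p$ as a function of $x$, and put $\eta(u)=M-kp(x_M+u)$. The condition $\ell(p)=\ell(q)$ reads

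$$
\int_0^s[kp(x_M-u)-M+1]\,du=\int_0^t\eta(u)\,du .
$$

Because $p(x)$ is convex for $x\le0$, the first integrand is at least $\eta(u)+b$ for $u\le t$. Hence

$$
s<t,\qquad bs\le\int_s^t\eta(u)\,du. \tag{6}
$$

Also $\eta(u)\le2\sigma^2(t_*-u)$, since $\eta(t_*)=0$ and $|\eta'|\le M$.

In units of $\ell$, the probabilities at $p$ are $A_je^{-(j+1)s}$ and $B_je^{js}$. Those at $q$ are $A_je^{jt}$ and $B_je^{-(j+1)t}$. Adding and subtracting the terms obtained by replacing $B_j$ with $A_j$, we find $[Z_\alpha(p)-Z_\alpha(q)]/\ell^\alpha=G-L$, where

$$
G=\sum_{j\ge1}\int_s^t\alpha j\left(A_{j-1}^\alpha e^{-\alpha ju}-A_j^\alpha e^{\alpha ju}\right)du,
$$

$$
L=\sum_{j\ge1}(A_j^\alpha-B_j^\alpha)\left(e^{\alpha js}-e^{-\alpha(j+1)t}\right).
$$

We first bound $G$ from below. For $1\le j<M'$, the inequality $M\le M'-1$ and the convexity of $\operatorname{artanh}$ on $[0,1)$ give

$$
\ln\frac{A_{j-1}}{A_j}\ge t_*+2\operatorname{artanh}\frac{2j-1}{2M'-1}\ge2jt_* .
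$$

So every term of $G$ is nonnegative, and $d(u):=\Delta-2u\ge2(t_*-u)$. By (5), $1-e^{-\alpha d}\ge\sigma^2d/3$. Keeping only $j=1$, we obtain

$$
G\ge\tfrac13\alpha e^{-\alpha t}\sigma^2\int_s^td(u)\,du .
$$

If $s\ge t/2$, then (6) and $\eta\le\sigma^2d$ give $\sigma^2\int_s^td\ge bt/2$. If $s<t/2$, integration over $[t/2,t]$ gives $\sigma^2\int_s^td\ge t/16$. In both cases,

$$
G\ge\alpha b\,t\,e^{-\alpha t}/48. \tag{7}
$$

To bound $L$, put $\mu=M^{-2}-M'^{-2}=b/\sigma^4$. For $1\le j<M'$,

$$
1-B_j/A_j\le8j^3\mu .
$$

When $j\le\min(M,M'/2)$, this follows from $B_j/A_j=\prod_{i\le j}(1-i^2/M^2)/(1-i^2/M'^2)$. Otherwise the right side is at least one. Indeed, $\mu\ge M'^{-3}$ always, and $\mu\ge3/(4M^2)$ if $M<j\le M'/2$.

We now use $1-y^\alpha\le\alpha(1-y)$ and $e^{-\alpha(\Delta-t)}\le e^{-K/4}$ to get

$$
L\le8\alpha\mu\sum_{j\ge1}j^3\min(1,3j\alpha t)\,e^{-\alpha j(\Delta-t)}\le C\alpha\mu\min(1,\alpha t)\,e^{-\alpha(\Delta-t)}.
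$$

Together with (7), this gives

$$
L/G\le C\sigma^{-4}\min(1/t,\alpha)\,e^{-\alpha(\Delta-2t)}.
$$

If $t\le\Delta/4$, the right side is at most $C\kappa e^{-\kappa/4}$, which is less than one for large $K$. If $t>\Delta/4$, it is at most $C\sigma^{-2}$. In that case $\sigma^2>1/(8t_*)\ge(k-1)/16$, so it is less than one for large $k$. This proves (C).

**Relation (F).** Let $m=M-1\ge1$. Applying (P) and (C) on arbitrarily short intervals shows that $f\ge0$ at both ends of the falling region. If the crossing is $1/2$, then $f=0$ there by symmetry.

Take an interior point, at distance $u$ from the peak and $s$ from the crossing in the variable $x$. Put

$$
y=kp-m,\qquad r_j=P_{m+j}/P_m,\qquad g_\pm=\sum_{j\ge1}j\,r_{\pm j}^\alpha .
$$

By (4),

$$
f=y-\frac{g_+-g_-}{\sum_{j\in\mathbb Z}r_j^\alpha},
$$

and $g_+\le g_-$ at the peak.

For $j\ge1$, we have $r_{\pm(j+1)}^\alpha\le e^{-\kappa/2}r_{\pm j}^\alpha$. On the right of the mode this follows from (5), and on the left from $x_m-x_{m-1}\ge1/m\ge1/(2\sigma^2)$. For large $K$, therefore,

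$$
g_+\le1.05\,e^{-\alpha s},\qquad |\partial_x\ln g_\pm|\le2\alpha,\qquad 1\le\sum_jr_j^\alpha\le4 .
$$

Integration from the peak yields $g_-\ge e^{-4\alpha u}g_+$. Also $y\ge um/2\ge u\sigma^2/4$. Hence

$$
g_+-g_-\le8\alpha ue^{-\alpha s}\le32\kappa e^{-\alpha s}\,y .
$$

We distinguish three ranges of $s$.

1. If $\alpha s>\ln(32\kappa)$, the last inequality gives $f>0$.
2. If $1\le\alpha s\le\ln(32\kappa)$, then $y\ge\frac12-Ms\ge\frac12-2\ln(32\kappa)/\kappa\ge0.4$, while $g_+\le1.05/e<0.4$. Again $f>0$.
3. If $\alpha s\le1$, the two terms $n=m,m+1$ alone give $\mathrm{Var}\ge1/(16e)$. Thus $\alpha\mathrm{Var}>M\ge kp(1-p)$. By (4), $f$ strictly decreases toward its nonnegative value at the crossing, so $f>0$.

This proves (F) in case A.

### B. Moderate orders and broad distributions

Here $\sigma$ and $b$ again vary with $p$, and implied constants may depend on $K$. Put $c=Np-\frac12$ and $v=\sigma^2/\alpha$. Then

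$$
kp=c+b/2,\qquad\partial_xc=\sigma^2,\qquad\partial_x\ln\sigma=b/2,
$$

and the mode is the integer closest to $c$. Within a cell, $c$ and $\sigma^2$ vary by at most $2$, so we may assume $v\ge1/(2K)$.

**The theta function.** Define

$$
\vartheta(c,v)=\frac1{\sqrt{2\pi v}}\sum_{n\in\mathbb Z}e^{-(n-c)^2/2v}=\sum_{\nu\in\mathbb Z}e^{-2\pi^2\nu^2v}\cos2\pi\nu c,\qquad w=-v\,\partial_c\ln\vartheta .
$$

The function $w$ is odd and $1$-periodic in $c$. With $\gamma=e^{-2\pi^2v}$, Jacobi's triple product gives

$$
w(c,v)=4\pi v\sum_{j\ge1}\frac{\gamma^{2j-1}\sin2\pi c}{1+2\gamma^{2j-1}\cos2\pi c+\gamma^{4j-2}}. \tag{8}
$$

Moreover, $v(1-\partial_cw)$ is the variance of the discrete Gaussian above, so it is positive. Consequently,

$$
0\le w(\delta,v)\le\Lambda(v)\,\delta\qquad(0\le\delta\le1/2), \tag{9}
$$

where $\Lambda(v)=\max_c\partial_cw$ is continuous, less than one, and $O(ve^{-2\pi^2v})$.

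**A uniform expansion.** We show that, for large $\sigma$ and $1<\alpha\le2K\sigma^2$,

$$
f=(1-1/\alpha)\,b/2+w(c,v)+O(b/\sigma^2), \tag{10}
$$

and that for $1<\alpha\le2$,

$$
f=(1-1/\alpha)\,b\,[\tfrac12+O(\sigma^{-2})]. \tag{11}
$$

The factor $b$ in the error is essential, since $b$ vanishes at the balanced point. We obtain it from the symmetry $p\leftrightarrow1-p$, that is, $x\to-x$. A quantity that is odd in $x$ gains a factor $O(b)$ whenever its $x$-derivative obeys the same bound as the quantity itself.

Extend $P_n$ to real arguments by the gamma function, and put $Q(u)=\ln P(c)-\ln P(c+u)$. This function is convex. Stirling's series for the digamma function gives $\psi(z+\frac12)=\ln z+\rho(z)$, with $\rho^{(j)}(z)=O(z^{-2-j})$. Thus, for $|u|\le\sigma^2/2$,

$$
Q'(u)=\ln\Big(1+\frac{(1-p)u}{\sigma^2}\Big)-\ln\Big(1-\frac{pu}{\sigma^2}\Big)+\rho(Np+u)-\rho(N-Np-u). \tag{12}
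$$

In particular, $Q''\ge1/(2\sigma^2)$ on this interval, and $Q'(0)=O(b/\sigma^4)$. It follows that

$$
\partial_x\ln P(c)=c-kp-\sigma^2Q'(0)=-b/2+O(b/\sigma^2). \tag{13}
$$

Put $u=\sqrt v\,z$ and $\tau=\sqrt v/\sigma^2\le1/\sigma$. Taylor's formula applied to (12) gives

$$
\alpha Q(\sqrt v z)=z^2/2+\tau H_1+\tau^2H_2\qquad(|\tau z|\le1/2),
$$

where $H_1$ is odd in $z$ and $H_2$ is even. These two functions, and each of their derivatives in $z$, $x$, and $\ln\alpha$, are uniformly bounded by polynomials in $|z|$. We also have $\alpha Q\ge z^2/4-O(1)$.

Let $\chi$ be a smooth even cutoff, equal to one on $[-\frac14,\frac14]$ and supported in $(-\frac12,\frac12)$. Define

$$
D(z)=\chi(\tau z)\,e^{-\alpha Q(\sqrt vz)}-e^{-z^2/2}.
$$

In every Schwartz seminorm, the odd part of $D$ is $O(\tau)$ and its even part is $O(\tau^2)$. The same holds for their derivatives in $x$ and $\ln\alpha$. Also, $D$ is invariant under $(z,x)\to(-z,-x)$.

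Poisson summation now gives

$$
Z_\alpha=P(c)^\alpha\sqrt{2\pi v}\,(\vartheta+E+E_0),\qquad E=\sum_{\nu\ge0}(a_\nu\cos2\pi\nu c+a'_\nu\sin2\pi\nu c). \tag{14}
$$

Up to constants, $a_\nu$ and $a'_\nu$ are the cosine and sine transforms of $D$ at frequency $2\pi\nu\sqrt v$. The term $E_0$ is the part removed by the cutoff.

By convexity, $Q(u)\ge|u|/20$ for $|u|\ge\sigma^2/4$. So $E_0$ and its derivatives are $O(e^{-\sigma^2/100})$. Since $E_0$ is even in $x$, its first $x$-derivative carries an additional factor $b$.

The coefficients $a_\nu$ are even in $x$ and the $a'_\nu$ are odd, whence

$$
a_\nu=O(\tau^2),\qquad\partial_xa_\nu=O(b\tau^2),\qquad a'_\nu=O(b\tau),\qquad\partial_xa'_\nu=O(\tau).
$$

For $\nu\ge1$, each bound carries a further factor $(\nu^2v)^{-2}$. Moreover, $2c=k-Nb$ implies $\sin2\pi\nu c=O(\nu\sigma^2b)$. Using $\partial_xc=\sigma^2$, $\tau\sigma^2=\sqrt v$, and $\tau^2\le1/v$, we obtain

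$$
\partial_xE=O\big(b\tau^2+b\,v^{-2}(\tau\sigma^2+\tau^2\sigma^4)\big)=O(b/v).
$$

Similarly, $E=O(\tau^2+b\tau)$ and $\partial_x\vartheta=O\big(\sigma^2v^{-2}\min(1,\sigma^2b)\big)$, so $E\,\partial_x\vartheta=O(b/v)$. Since $\vartheta$ is bounded away from zero,

$$
\partial_x\ln(\vartheta+E+E_0)=\partial_x\ln\vartheta+O(b/v)=-\alpha w+O(b/v).
$$

Combining this with (13) and (14) proves (10).

For $1\le\alpha\le2$, the term $w$ and its $\alpha$-derivative are $O(be^{-\sigma^2})$, and all the bounds above survive one derivative in $\alpha$. Thus $f-(1-1/\alpha)b/2$ has $\alpha$-derivative $O(b/\sigma^2)$. It vanishes at $\alpha=1$, which proves (11).

**Relations (F) and (C).** For $\alpha\le2$, Eq. (11) shows that $Z_\alpha$ strictly decreases throughout the cell. Let $\alpha\ge2$, and let $p<q$ be any two points of the cell with $\ell(q)\le\ell(p)$. Put

$$
I=\int_{x(p)}^{x(q)}\frac b2\,dx=\ln\frac{\sigma(q)}{\sigma(p)}>0 .
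$$

Let $\delta\in[-\frac12,\frac12]$ be $c$ minus the mode, so that $-\partial_x\ln\ell=b/2+\delta$. We integrate this identity and (10), using $dx=dc/\sigma^2$. Between $p$ and $q$, the quantities $\sigma^2$ and $v$ change by a factor $1+O(I)$. Freezing them at their values at $p$ therefore costs $O(I/\sigma^2)$, and we obtain

$$
0\le\ln\frac{\ell(p)}{\ell(q)}=I\,[1+O(\sigma^{-2})]+\frac{\delta_q^2-\delta_p^2}{2\sigma^2}, \tag{15}
$$

$$
\frac1\alpha\ln\frac{Z_\alpha(p)}{Z_\alpha(q)}=I\,[1-1/\alpha+O(\sigma^{-2})]+\frac1{\sigma^2}\int_{|\delta_p|}^{|\delta_q|}w(\delta,v)\,d\delta. \tag{16}
$$

If $|\delta_q|\ge|\delta_p|$, the last term of (16) is nonnegative by (9). Otherwise, (9) and (15) bound it below by $-\Lambda(v)I[1+O(\sigma^{-2})]$. In both cases,

$$
\frac1\alpha\ln\frac{Z_\alpha(p)}{Z_\alpha(q)}\ge I\,[1-1/\alpha-\Lambda(v)-O(\sigma^{-2})]. \tag{17}
$$

Let $\Lambda_*<1$ be the supremum of $\Lambda(v)$ over $v\ge1/(2K)$. If $\alpha\ge2/(1-\Lambda_*)$, then $1-1/\alpha-\Lambda(v)\ge(1-\Lambda_*)/2$. For smaller $\alpha\ge2$, the ratio $v=\sigma^2/\alpha$ is large, and the same expression is at least $1/4$. So (17) is positive once $\sigma_0$ is large enough. This proves (F) and (C) in case B.

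### C. Moderate orders and narrow distributions

In the last case, $\alpha\le K\sigma_0^2$ and $\lambda:=kp\le M\le2\sigma_0^2$. The range $p\le1/N$ has already been treated, so we may assume $\lambda\ge1/2$. By (4),

$$
\frac{fZ_\alpha}{\alpha-1}=\sum_n(\lambda-n)P_n\,\frac{P_n^{\alpha-1}-1}{\alpha-1}.
$$

The summands are bounded by $|\lambda-n|P_n|\ln P_n|$, and $P_n\le\lambda^n/n!$. As $k\to\infty$, the sum therefore converges to its value for the Poisson distribution $\pi_n=e^{-\lambda}\lambda^n/n!$. The convergence is uniform on these bounded ranges of $\lambda$ and $\alpha$.

The identity $n\pi_n=\lambda\pi_{n-1}$ and Young's inequality give

$$
\sum_n(\lambda-n)\pi_n^\alpha=\lambda\sum_n(\pi_n^\alpha-\pi_n\pi_{n+1}^{\alpha-1})\ge\lambda\,\frac{\alpha-1}{\alpha}\,\pi_0^\alpha .
$$

The limit is thus at least $\lambda e^{-\alpha\lambda}/\alpha$, which is bounded away from zero. Hence $f>0$ for large $k$, and $Z_\alpha$ strictly decreases throughout the cell.

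We have proven (F) and (C) in all cases. This establishes (3) and completes the proof of Theorem 4.

## V. Examples

Throughout this section, $k\ge k_0$.

**Example 1: infinitesimal changes.** By Theorem 4, $\Psi(p+\varepsilon)\prec_T\Psi(p)$ holds for all small $\varepsilon>0$ exactly when

$$
\frac mk\le p<\frac{m+1}{k+1}\quad\text{for some integer } m .
$$

These intervals have lengths $(k-m)/[k(k+1)]$. As $k\to\infty$, they fill three quarters of $(0,1/2]$. The interval $m=0$, on which Ref. [1] proves ordinary majorization, fills a fraction $2/(k+1)$.

**Example 2: odd photon numbers.** Here $1/2$ is the last crossing, so it is the global minimum of $\ell$. Hence

$$
\Psi(1/2)\prec_T\Psi(p)\qquad\text{for every }p .
$$

In particular, the balanced beam splitter maximizes the Rényi entropy of every order.

**Example 3: even photon numbers.** Put

$$
\alpha_k=\frac{\pi^2k}{2\ln k},
$$

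and fix $0<\epsilon<1$. We show that, for large even $k$, the point $p=1/2$ maximizes $S_\alpha$ if $0<\alpha\le(1-\epsilon)\alpha_k$, and is a strict local minimum of $S_\alpha$ if $\alpha\ge(1+\epsilon)\alpha_k$.

By Theorem 4, the state at the last crossing converts into every state with smaller $p$. It therefore suffices to study the last rising region. There $0\le Nb\le1$, $\sigma^2\sim k/4$, and $w(c,v)=-w(Nb/2,v)$.

Orders $\alpha\le2$ are covered by Theorem 3 and Eq. (11). For $2\le\alpha\le(1-\epsilon)\alpha_k$, we have $2\pi^2v\ge(1+o(1))\ln k/(1-\epsilon)$, so $N\Lambda(v)\to0$. Equations (9) and (10) then give $f>0$ for $p<1/2$ in this region, which proves the first statement.

For $(1+\epsilon)\alpha_k\le\alpha\le K\sigma^2$, Eq. (8) gives $\partial_cw(0,v)\ge2\pi^2ve^{-2\pi^2v}$, and hence $N\partial_cw(0,v)\to\infty$. By (10), $f<0$ for small $b>0$.

For $\alpha\ge K\sigma^2$, we use $P_{k/2\pm j}/P_{k/2}\le[k/(k+2)]^j$ at $p=1/2$. This yields $\alpha\mathrm{Var}\le C\alpha e^{-\alpha/(4\sigma^2)}<k/4$, so $\partial_xf>0$ there by (4). In both ranges, $1/2$ is a strict local maximum of $Z_\alpha$, which proves the second statement.

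## VI. Conclusion

For all sufficiently large photon numbers, we have classified the catalytic LOCC conversions between the outputs of a beam splitter at different transmittances. A more balanced output can be converted into a less balanced one exactly when its min-entropy is at least as large, as conjectured in Ref. [1]. The Rényi entropies of high order do oscillate with the transmittance, but their oscillations never forbid a conversion that the min-entropy allows.

The same analysis locates the loss of optimality of the balanced beam splitter observed in Ref. [7]. For large $k$, it occurs only at even photon numbers, at an order asymptotic to $\pi^2k/(2\ln k)$.

Two questions remain. The first is the criterion for $k<k_0$, where our argument gives necessity, the reduction of Section III B, and relation (P), but not (F) and (C) in general. The second is the size of the catalyst, since Theorem 2 guarantees a finite one without bounding its dimension.
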